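\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\partial}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\vf}{\varphi}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Gorenstein rings of quasi-invariants and Baker--Akhiezer configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The ring of quasi-invariants of a configuration of hyperplanes with positive integer multiplicities is shown to be Gorenstein if and only if the configuration admits the Baker--Akhiezer function. This happens exactly for the real locus configurations. The Cohen--Macaulay property comes from a freeness theorem which allows complex multiplicities on a Coxeter subsystem. As applications, the conjecture of Brookner, Corwin, Etingof and Sam on deformed Newton sums is proved, and the Poincar\'e series for the deformed root system $\cC_{r+1}(m,l)$ is found in all dimensions.
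\end{abstract}

\section{Introduction}

A finite configuration $\cA$ of non-isotropic vectors in $V=\C^n$ with multiplicities $m_\a$ determines the generalized Calogero--Moser operator
$$
\Delta-\sum_{\a\in\cA}\frac{m_\a(m_\a+1)(\a,\a)}{(\a,x)^2}.
$$
For positive integer multiplicities it also determines the ring $Q^\cA$ of \emph{quasi-invariants}. These are the polynomials $q$ such that
\begin{equation}\label{qi}
\p_\a q=\p_\a^3q=\dots=\p_\a^{2m_\a-1}q=0\quad\text{on the hyperplane }\Pi_\a:\ (\a,x)=0
\end{equation}
for all $\a\in\cA$. Chalykh and Veselov \cite{CV} found that $Q^\cA$ is a ring of quantum integrals of this operator whenever $\cA$ admits the Baker--Akhiezer function.

For Coxeter configurations $Q^\cA$ is Cohen--Macaulay and Gorenstein \cite{EG1,BEG}. Feigin and Veselov \cite{FV} proved the Cohen--Macaulay property for the deformed root systems $\cA_r(m)$ and $\cC_{r+1}(m,l)$. They established the Gorenstein property in the plane and conjectured it in all dimensions. Feigin confirmed this for $\cA_r(m)$ in the appendix to \cite{ER}. Feigin and Johnston \cite{FJ} treated planar configurations with at most one multiplicity greater than $1$, and discovered that in this class $Q^\cA$ is Gorenstein exactly when the Baker--Akhiezer function exists. Planar rings were studied further in \cite{BZ}.

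The main result of this paper (Theorem \ref{gor}) holds for all dimensions and all positive integer multiplicities:
$$
\begin{array}{c}
Q^\cA\text{ is Gorenstein}\iff\cA\text{ admits the Baker--Akhiezer function}\\[1mm]
\iff\cA\text{ is a real locus configuration.}
\end{array}
$$
In particular, the conjecture of \cite{FV} is true for $\cC_{r+1}(m,l)$. We also show that the Baker--Akhiezer function never vanishes at the origin, which is an assumption in \cite{FHV}. The proofs do not use a list of such configurations, and their classification is not attempted here.

The Cohen--Macaulay property is obtained in the wider setting of Berest and Chalykh \cite{BC2}, where a Coxeter subsystem carries complex multiplicities (Theorem \ref{free}). We prove that a version of their ideal of the Cherednik algebra is projective, and then use differential operators to pass to freeness, in the spirit of \cite{VdB,BEG}. This has further consequences. The algebra of deformed Newton sums was shown in \cite{BCES} to be Cohen--Macaulay outside an unspecified finite set of parameters. We determine this set, proving Conjecture 4.8 of that paper. We remove the restriction $m>s$ from Feigin's theorem on the algebras $\Lambda_{r,s}(m)$ \cite{ER}, and compute the Poincar\'e series for $\cC_{r+1}(m,l)$. The last section shows by examples that the hypotheses cannot simply be dropped.

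\section{Locus configurations and quasi-invariants}

We identify vectors with linear forms, so that $\p_\a\b=(\a,\b)$. The forms in $\cA$ are pairwise non-proportional and non-isotropic, and $m_\a\in\mathbb Z_{>0}$. Put
$$
\delta=\prod_{\a\in\cA}\a^{m_\a},\qquad |m|=\sum_{\a\in\cA}m_\a .
$$
Then $\delta^2\C[V]\subset Q^\cA$. A function analytic at generic points of $\Pi_\a$ is \emph{$\a$-quasi-invariant} if it satisfies (\ref{qi}) for this $\a$. This property is preserved by sums, products and composition with analytic functions.

We call $\cA$ \emph{non-degenerate} if each subset of $\cA$ spans a non-degenerate subspace. We call it \emph{real} if, after rescaling its vectors, the bilinear form is real and positive definite on their real span. Real configurations are non-degenerate.

\begin{prop}\label{fin}
The following are equivalent: $\cA$ is non-degenerate; $\C[V]$ is a finite $Q^\cA$-module; $Q^\cA$ is Noetherian. In that case $Q^\cA$ is finitely generated.
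\end{prop}

\begin{proof}
The second condition implies finite generation by the Artin--Tate lemma. The third implies the second because $\delta^2\C[V]$ is an ideal of $Q^\cA$. The second holds if and only if the homogeneous quasi-invariants of positive degree have no common zero $x_0\ne0$.

Let $Y$ be spanned by a subset of $\cA$ and let $0\ne x_0\in Y\cap Y^\perp$. Then $\p_{x_0}q$ vanishes on $Y^\perp$ for every $q\in Q^\cA$. By Euler's identity $x_0$ is a common zero.

Conversely, let $\cA$ be non-degenerate and $x_0\neq0$. We use induction on $n$. The set $\cA_0=\{\a:\a(x_0)=0\}$ spans a proper subspace $Y$, and $V=Y\oplus Y^\perp$ with $x_0\in Y^\perp$. Take linear coordinates on $Y^\perp$ and a homogeneous system of parameters among the quasi-invariants of $\cA_0$ on $Y$. They generate a ring $P_0\subset Q^{\cA_0}$ over which $\C[V]$ is finite and free, and $x_0$ is the only point in its fibre. Let $f=\ell\prod_{\b\notin\cA_0}\b^{2m_\b}$, where $\ell$ is linear and $\ell(x_0)\ne0$. The norm of $f$ lies in $P_0$ and is divisible by $f$, so it belongs to $Q^\cA$. It is homogeneous of positive degree, and its value at $x_0$ is a power of $f(x_0)\ne0$.
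\end{proof}

Following \cite{BC2}, we add to $\cA$ a finite Coxeter group $W\subset O(V)$, possibly trivial, with positive roots $R_+$ and an invariant function $k$ on the roots with complex values. We assume that $W$ preserves the hyperplanes of $\cA$ and their multiplicities, and that no $\a\in\cA$ is proportional to a root. Then $\delta$ is $W$-invariant, since it is semi-invariant and divisible by no root. Put $Q=(Q^\cA)^W$, $g=\prod_{\b\in R_+}\b^{k_\b}$ and
$$
u=u_R+u_\cA=\sum_{\b\in R_+}\frac{k_\b(k_\b+1)(\b,\b)}{\b^2}+\sum_{\a\in\cA}\frac{m_\a(m_\a+1)(\a,\a)}{\a^2}.
$$
Consider two conditions, each required for all $\a\in\cA$:
\begin{itemize}
\item[(L)] $u-m_\a(m_\a+1)(\a,\a)\a^{-2}$ is $\a$-quasi-invariant;
\item[(B)] $g\delta\a^{-m_\a}$ is $\a$-quasi-invariant.
\end{itemize}
Condition (L) defines the \emph{locus configurations} of \cite{CFV} when $W=1$, and their generalization in \cite{BC2}.

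\begin{prop}\label{BL}
Condition {\rm(B)} implies $(\Delta-u)(g\delta)^{-1}=0$ and {\rm(L)}.
\end{prop}

\begin{proof}
The function $g\delta\,\Delta(g\delta)^{-1}-u$ is rational and $W$-invariant, has degree $-2$, and has at most simple poles along the hyperplanes. By invariance it has no pole along a mirror of $W$. Its residue along $\Pi_\a$ is a multiple of $\p_\a\log(g\delta\a^{-m_\a})|_{\Pi_\a}=0$. Hence it is zero.

Near $\Pi_\a$ let $t$ be the unit normal coordinate, put $m=m_\a$, and write $(g\delta)^{-1}=t^{-m}e^w$. Then
$$
u=m(m+1)t^{-2}-2mt^{-1}\p_tw+\Delta w+(dw,dw).
$$
By (B), the part of $w$ odd in $t$ is $ct^{2m+1}+O(t^{2m+3})$ with $c$ independent of $t$. The second and third terms contribute $\mp2m(2m+1)ct^{2m-1}$ to the odd part of $u$, and these cancel. All other odd terms are $O(t^{2m+1})$.
\end{proof}

Call a Laurent series in $t$ \emph{$m$-admissible} if its exponents lie in
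$$
\{-m,-m+2,\dots,m\}\cup\{m+1,m+2,\dots\}.
$$
The following fact is the basic observation of \cite{Ch,CFV}.

\begin{lemma}\label{adm}
Admissible series are preserved by $\p_t^2-m(m+1)t^{-2}$ and by multiplication by power series containing none of $t,t^3,\dots,t^{2m-1}$.
\end{lemma}

Indeed, the first operator lowers exponents by $2$ and kills $t^{-m}$ and $t^{m+1}$. The second claim is clear.

\section{Baker--Akhiezer function and real configurations}

In this section $W=1$. The \emph{Baker--Akhiezer function} $\phi(\lambda,x)$ is the product of $e^{(\lambda,x)}$ and a polynomial with highest term $\delta(\lambda)\delta(x)$, subject to (\ref{qi}) in $x$. It exists if and only if both (B) and (L) hold (\cite{VSC,CFV}; see \cite[Theorem 1.2]{FJ}). By Proposition \ref{BL}, condition (B) alone is therefore necessary and sufficient.

Each of the conditions (L) and (B), the latter written for the logarithm, says that certain linear combinations of functions $\b^{-j}$, with $j$ fixed, vanish on $\Pi_\a$. Such powers of non-proportional forms are linearly independent. So each condition holds for $\cA$ if and only if it holds for the intersections of $\cA$ with all two-dimensional planes.

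\begin{prop}\label{real}
A configuration satisfying {\rm(B)} is real.
\end{prop}

\begin{proof}
Normalize $(\a,\a)=1$. Let $\a_1,\dots,\a_p$, $p\ge2$, be the vectors of $\cA$ in some plane. The first order part of (B) reads
\begin{equation}\label{plane}
\sum_{j\ne i}m_j\frac{(\a_i,\a_j)}{\det(\a_i,\a_j)}=0,\qquad i=1,\dots,p.
\end{equation}
If the plane were degenerate, this would take the form $\sum_{j\ne i}m_j/(z_j-z_i)=0$ with distinct $z_j$. Multiplying by $m_iz_i$ and summing gives $\sum_{i<j}m_im_j=0$, which is impossible. So $\a_j=(\cos\vf_j,\sin\vf_j)$ with $\vf_j\in\C$, and $\sum_{j\ne i}m_j\cot(\vf_j-\vf_i)=0$. The signs of $\operatorname{Im}\cot\zeta$ and $\operatorname{Im}\zeta$ are opposite. Choosing $i$ with the largest $\operatorname{Im}\vf_i$, we see that all $\operatorname{Im}\vf_j$ are equal. Thus the $\a_j$ lie in a real plane and have real scalar products.

The bilinear form is therefore real on the real span $Z$ of $\cA$. The real planes spanned by pairs of vectors contain the same subsets of $\cA$ as the complex ones. Regard $\cA$ as a set of linear functions on the real dual $Z^*$, and put $\rho(x)=\sum m_\a\a/\a(x)\in Z$. By (\ref{plane}) the cross terms in $(\rho,\rho)$ have no residues, so their sum vanishes. For any norm on $Z$ we get
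$$
(\rho,\rho)=\sum m_\a^2/\a(x)^2\ge c\|\rho\|^2,\qquad c>0.
$$
It remains to show that $\rho$ has dense image. A generic $v\in Z$ has non-zero coordinates in a basis chosen from $\cA$. Hence $v$ is positive on $\overline C\setminus0$ for some chamber $C\subset Z^*$. The function $\sum m_\a\log|\a(x)|-v(x)$ attains a maximum in $C$, and there $\rho(x)=v$.
\end{proof}

\begin{prop}\label{LB}
A real configuration satisfying {\rm(L)} satisfies {\rm(B)}.
\end{prop}

\begin{proof}
We may work in the real plane, with polar angle $\vf$ and lines $\vf=\vf_j$. Write $\delta=\prod\sin^{m_j}(\vf-\vf_j)$ and
$$
\mathcal H=-\p_\vf^2+\sum_j\frac{m_j(m_j+1)}{\sin^2(\vf-\vf_j)} .
$$
We must show that $1/\delta$ is $m_j$-admissible at every $\vf_j$.

Let $z=e^{2i\vf}$ and $\nu>|m|$. Let $X_\nu$ consist of the functions $\psi=e^{i\nu\vf}w(z)$ which are admissible at all $\vf_j$, where $w$ is rational and has poles on the Riemann sphere only at the points $e^{2i\vf_j}$. This imposes $|m|$ linear conditions on a space of dimension $|m|+1$, so $X_\nu\neq0$. By (L) and Lemma \ref{adm}, $\mathcal H$ preserves $X_\nu$.

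Suppose that $\psi\in X_\nu$ is an eigenfunction and that $w$ vanishes to orders $a,b$ at $z=0,\infty$. Then $a+b\le|m|$, and the eigenvalue is $(\nu+2a)^2=(\nu-2b)^2$. This forces $a=b=0$. So the $\mathcal H$-invariant subspace $w(0)=0$ is zero. Hence $X_\nu$ is spanned by one function $\psi_\nu$, which can be chosen continuous in $\nu$, and $\mathcal H\psi_\nu=\nu^2\psi_\nu$. Write
$$
F_\nu=\delta\psi_\nu=e^{i(\nu-|m|)\vf}f_\nu(z),
$$
where $f_\nu$ is a polynomial of degree $|m|$.

The conjugate $\overline{\psi_\nu(\bar\vf)}$ solves the same equation. It is independent of $\psi_\nu$, as one sees for $\operatorname{Im}\vf\to+\infty$. Their Wronskian is a non-zero constant, so on the real line $\operatorname{Im}(\overline F_\nu F'_\nu)=c_\nu\delta^2$ with $c_\nu\ne0$. Also $F_\nu(\vf_j)\ne0$: otherwise both solutions would vanish at $\vf_j$ to order $m_j+1$, and the Wronskian would be zero. Thus $F_\nu$ has no real zeros and its argument is monotone. The number of zeros of $f_\nu$ in the unit disc is therefore independent of $\nu$.

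We claim that this number is zero. Expand
$$
w=c_0+\sum_j\sum_{l=1}^{m_j}c_{jl}\bigl(\nu^{-1}\cot(\vf-\vf_j)\bigr)^l,
$$
scale the largest coefficient to modulus $1$, and let $\nu\to\infty$ along a sequence on which the coefficients converge. In the variable $\zeta=\nu(\vf-\vf_j)$ the function $w$ tends to $w_j=c_0+\sum_l c_{jl}\zeta^{-l}$, and $e^{i\zeta}w_j$ solves $y''+y=m_j(m_j+1)\zeta^{-2}y$. Comparing coefficients gives $w_j=c_0\,y_{m_j}(i/\zeta)$, where
$$
y_m(x)=\sum_{l=0}^m\frac{(m+l)!}{l!\,(m-l)!}\Bigl(\frac x2\Bigr)^l
$$
is the Bessel polynomial. In particular $c_0\ne0$. All zeros of $y_m$ have negative real part \cite{Gr}, so $w_j$ has $m_j$ zeros with $\operatorname{Im}\zeta<0$. By Hurwitz's theorem, all $|m|$ zeros of $f_\nu$ satisfy $|z|>1$ for large $\nu$ in our sequence. This proves the claim.

It follows that $\arg F_\nu$ changes monotonically by $\pi(\nu-|m|)$ over $[0,\pi]$. Normalize $f_\nu$ to unit norm and let $\nu\downarrow|m|$ along a sequence on which it converges to some $f\ne0$. Then $f$ has constant argument on the unit circle away from its zeros, so $f$ is constant. The limit $f/\delta$ of the functions $\psi_\nu$ is admissible.
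\end{proof}

\section{Modules of quasi-invariants}\label{modules}

Now let $W$ be arbitrary, let $\cA$ be non-degenerate, and assume (L). Fix homogeneous $p_1,\dots,p_n\in Q$ whose only common zero is the origin. They exist by Proposition \ref{fin}.

We work over a coefficient ring $B$. The main case is $B=\C$. We also allow a \emph{family}, in which $B$ is the local ring of a point of the affine line, with uniformizer $\varpi$. Then $V$, $W$, the linear forms $\a,\b$ and the $m_\a$ are constant. The bilinear form on $V^*$, the function $k$ and the $p_i$ have coefficients in $B$. Condition (L) and the quasi-invariance of the $p_i$ hold identically, and the other assumptions hold at $\varpi=0$. In both cases $B[V]$ is finite over $P=B[p_1,\dots,p_n]$.

The rational Cherednik algebra $H$ is generated by $B[V]$, $W$ and the commuting Dunkl operators
$$
T_\xi=\p_\xi-\sum_{\b\in R_+}k_\b\frac{\b(\xi)}{\b}(1-s_\b).
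$$
We use its standard properties \cite{EG2}. The order filtration has $\operatorname{gr}H=B[V\times V^*]\rtimes W$, so $H$ is Noetherian, of finite global dimension, and free over $B[V]$. For an invariant polynomial $f$ the operator $\ad f$ lowers the order. Inverting $\prod_{R_+}\b^2$ gives the crossed product of $W$ with all differential operators on the complement of the mirrors.

Let $e=|W|^{-1}\sum_w w$, and let $\Delta_T$ be the Laplacian with $T_\xi$ in place of $\p_\xi$. Put
$$
\nabla_\xi=g\,\p_\xi\,g^{-1},\qquad L=g(\Delta-u)g^{-1}.
$$
The operator $L$ is $W$-invariant, and $Le=(\Delta_T-u_\cA)e$. Our last assumption is
\begin{itemize}
\item[(S)] $H\delta^jH=H$ for all $j\geq 1$.
\end{itemize}
It holds if $H$ is simple. It also holds, \emph{for all $k$}, if $\delta(\xi)\ne0$ for some $W$-fixed vector $\xi$. Indeed, then $T_\xi=\p_\xi$, and $(\ad T_\xi)^{j|m|}\delta^j$ is a non-zero number. In particular (S) is automatic for $W=1$.

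Let $\cO_\a\subset\C(V)$ be the local ring of the generic point of $\Pi_\a$, and put $\cO=\bigcap_{\a\in\cA}\cO_\a$. Let $N$ be a left $H$-module which is free over $B[V]$. Tensoring over $\C[V]$ with $\cO$, $\cO_\a$ and $\C(V)$ gives $N_\cO\subset N_\a\subset N_{\rm rat}$. All three are stable under the $\nabla_\xi$, and $N_\cO$ is stable under $H$. Moreover $N_\cO\cap N[\delta^{-1}]=N$.

Put $t=\a$ and $\nabla_t=\nabla_\a/(\a,\a)$, so that $[\nabla_t,t]=1$. By Taylor's formula, each $v\in N_{\rm rat}$ has a unique expansion $\sum t^jv_j$ with $v_j$ in the $t$-adic completion of $N_\a$ and $\nabla_tv_j=0$. We say that $v$ is \emph{admissible} if this series is $m_\a$-admissible for every $\a\in\cA$. This property is $W$-invariant. Define
$$
U(N)=\{v\in eN[\delta^{-1}]:\ v\text{ is admissible}\}.
$$
Then $\delta\,eN\subset U(N)\subset\delta^{-1}eN$. By (L) and Lemma \ref{adm}, $U(N)$ is stable under $P$, $\delta^2$ and $L$, since the tangential operators $\nabla_\xi$ commute with $t$ and $\nabla_t$.

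For $N=\C[V]$, admissibility of $v$ means that each $\a^{m_\a}g^{-1}v$ is $\a$-quasi-invariant. Together with Proposition \ref{BL} this shows that under (B)
\begin{equation}\label{UQ}
U(\C[V])=\delta^{-1}Q,\qquad
\cL:=\delta L\delta^{-1}=\Delta-\sum_{\b\in R_+}\frac{2k_\b}{\b}\p_\b-\sum_{\a\in\cA}\frac{2m_\a}{\a}\p_\a .
\end{equation}

For $N=H$ we obtain a finitely generated right $H$-module
$$
\cM=U(H),\qquad e\delta H\subset\cM\subset e\delta^{-1}H .
$$
It is an analogue of the ideal of the spherical subalgebra considered in \cite{BC2}. Since $U$ is a functor, $\cM N\subset U(N)$. Near generic points of the hyperplanes there is a converse.

\begin{lemma}\label{local}
There are $G_\a\in\cM$ such that, for any $N$, each $v\in U(N)$ can be written as $e\delta v_0+\sum_\a G_\a v_\a$ with $v_0,v_\a\in N_\cO$. In a family, the reductions of the $G_\a$ have the same property at $\varpi=0$.
\end{lemma}

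\begin{proof}
With $t=\a$ and $m=m_\a$, put $A_\a=t^{-m}\prod_{j=1}^m(t\nabla_t-2j+1)$. This operator maps the power series onto the admissible series. Let $h_\a$ be a high power of the product of all forms in $R_+\cup\cA$ other than $\a$. Then $A_\a h_\a\in\delta^{-1}H$, and $A_\a h_\a$ maps $N_\cO$ into $\b^{m_\b}N_\b$ for every $\b\in\cA\setminus\a$. Taking $N=H$, we see that $G_\a=eA_\a h_\a$ lies in $\cM$.

The function $h_\a$ is a unit in $\cO_\a$, and $\cO\to\cO_\a/t^{2m}$ is onto. So we can choose $v_\a\in N_\cO$ with $v-A_\a h_\a v_\a\in\a^{m_\a}N_\a$. Then $v-\sum A_\a h_\a v_\a\in\delta N_\cO$, and it remains to apply $e$. The construction commutes with reduction.
\end{proof}

The next step uses the degree argument of \cite{Ch,BC2}. Consider the operators
$$
\theta(D)=\tfrac12(LD-D\Delta_T)\ \text{ on }\cM,\qquad \theta_0=\tfrac12\ad\Delta_T\ \text{ on }H.
$$
Define the degree of $\sum f_{\gamma,w}\p^\gamma w$ as the largest degree of the rational functions $f_{\gamma,w}$. Both $L$ and $\Delta_T$ differ from $\Delta$ by terms of negative degree, so $\theta$ and $\theta_0$ lower the degree. Non-zero elements of $H$ have polynomial principal symbols. Hence degrees are bounded below on $H$ and on $\cM$, and $\theta,\theta_0$ are locally nilpotent.

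Since $\theta(Dh)=\theta(D)h+D\theta_0(h)$, the bijections $\sigma=e^\theta$ and $\sigma_0=e^{\theta_0}$ satisfy $\sigma(Dh)=\sigma(D)\sigma_0(h)$. The automorphism $\sigma_0$ sends a linear form $\ell$ to $\ell+T_\ell$. Put
$$
p_i'=\sigma_0(p_i)\in H,\qquad \Phi_i=\sigma\circ p_i\circ\sigma^{-1}\in\operatorname{End}_H\cM .
$$
The $\Phi_i$ commute. The operator $D\mapsto\Phi_iD-Dp_i'$ is conjugate to $\ad p_i$, so it is locally nilpotent.

\begin{lemma}\label{vanish}
Let $Y$ be a finitely generated left or right $H$-module, each element of which is killed by a power of $\delta$. Suppose that $Y$ has commuting $H$-endomorphisms $\Phi_1,\dots,\Phi_n$ such that the operators $p_i'-\Phi_i$ are locally nilpotent. Then $Y=0$.
\end{lemma}

\begin{proof}
We treat left modules; the other case is symmetric. Choose a finite-dimensional generating subspace $Y_0$ stable under the commuting operators $p_i'-\Phi_i$. Then $\sigma_0(P)Y_0\subset B[\Phi_1,\dots,\Phi_n]Y_0$. Comparing principal symbols, we find that $H=\sum_hB[V]\,h\,\sigma_0(P)$ for some finite set of elements $h\in H$. Hence
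$$
Y=B[\Phi_1,\dots,\Phi_n]\,B[V]\,Y_1,\qquad Y_1=\sum_hhY_0 .
$$
Some power $\delta^j$ kills the finite-dimensional space $Y_1$, and so it kills $Y$. By (S), $Y=0$.
\end{proof}

\begin{lemma}\label{ext}
Let $c\in H$ and $\Phi\in\operatorname{End}_H\cM$. Suppose that $\ad c$ is locally nilpotent on $H$ and that $d:D\mapsto\Phi D-Dc$ is locally nilpotent on $\cM$. Then $c-\Phi^*$ is locally nilpotent on the left $H$-modules $\Ext^i_H(\cM,H)$.
\end{lemma}

\begin{proof}
Choose a finite-dimensional $d$-stable subspace $M_0$ generating $\cM$. Lift $\Phi$ to the free module $M_0\otimes_\C H$ by $\Phi(v\otimes h)=dv\otimes h+v\otimes ch$. The operator $z\mapsto\Phi z-zc$ is again locally nilpotent. We can therefore repeat the construction for the kernel of $M_0\otimes H\to\cM$, and obtain a resolution by modules $M_i\otimes H$ of this kind. On $\Hom_H(M_i\otimes H,H)=\Hom_\C(M_i,H)$, the operator $c-\Phi^*$ sends $\lambda$ to $\ad c\circ\lambda-\lambda\circ d$. This is a difference of commuting locally nilpotent operators.
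\end{proof}

\begin{prop}\label{proj}
The right $H$-module $\cM$ is projective.
\end{prop}

\begin{proof}
Let $Y=\Ext^i_H(\cM,H)$ with $i>0$. Left multiplication by $\delta^2$ on $\cM$ factors through the projective module $e\delta H$, so it induces zero on $Y$. By Lemma \ref{ext} with $c=\delta^2$, each element of $Y$ is killed by a power of $\delta$. By the same lemma with $c=p_j'$, the endomorphisms $\Phi_j^*$ satisfy the hypotheses of Lemma \ref{vanish}. So $Y=0$. A finitely generated module of finite projective dimension $d>0$ has $\Ext^d(-,H)\ne0$, and the claim follows.
\end{proof}

For a representation $\tau$ of $W$, let $N(\tau)=B[V]\otimes\tau$ be the standard $H$-module, in which the $T_\xi$ kill $1\otimes\tau$. It is graded by polynomial degree.

\begin{theorem}\label{free}
Let $\cA$ be non-degenerate and let {\rm(L)} and {\rm(S)} hold. Put $N=N(\tau)$ and $U=U(N)$, and take $B=\C$ in {\rm(a)} and {\rm(b)}.
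\begin{itemize}
\item[\rm(a)] $U$ is a free $P$-module of rank $|W|^{-1}\dim\tau\prod\deg p_i$. If {\rm(B)} holds, then the ring $Q$ is Cohen--Macaulay.
\item[\rm(b)] Any $P$-submodule of $U$ which is stable under $L$ and contains $\delta^jeN$ for some $j\ge1$ is equal to $U$.
\item[\rm(c)] In a family, the module $\overline U$ defined by the data at $\varpi=0$ has the same Poincar\'e series as the module defined by the data at the generic point.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cM^*=\{D^*\in H[\delta^{-1}]e:D^*\cM\subset H\}$. Since $\cM[\delta^{-1}]=eH[\delta^{-1}]$, every homomorphism $\cM\to H$ is left multiplication by an element of $\cM^*$. By Proposition \ref{proj} and the dual basis lemma,
\begin{equation}\label{dual}
e=\sum_{i=1}^bD_iD_i^*,\qquad D_i\in\cM,\quad D_i^*\in\cM^*.
\end{equation}
Lemma \ref{local} gives $\cM^*U\subset N_\cO\cap N[\delta^{-1}]=N$. In particular $U=\cM N$.

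(a) Let $f\in P$ be non-zero. The locally nilpotent operator $\ad f$ preserves $\cM$ and $\cM^*$, and $Df^{-1}=\sum_{j\ge0}f^{-j-1}(\ad f)^jD$. Hence
$$
\cM\,N[f^{-1}]\subset U[f^{-1}],\qquad \cM^*\,U[f^{-1}]\subset N[f^{-1}].
$$
The differentials of the \v Cech complexes for $p_1,\dots,p_n$ are signed sums of inclusions inside $N_{\rm rat}$, so they commute with $D_i$ and $D_i^*$. By (\ref{dual}), the \v Cech complex of $U$ is a retract of that of $N^{\oplus b}$, as a complex of vector spaces. Since $N$ is free over $P$, its \v Cech cohomology vanishes in degrees below $n$. The same is then true for $U$. Thus the finite graded $P$-module $U$ has depth $n$, and so it is free. Its rank is that of $eN$. The claim about $Q$ follows from (\ref{UQ}).

(b) Let $U'$ be such a submodule and put $\cM'=\{D\in\cM:DN\subset U'\}$. This right submodule contains $e\delta^jH$ and is stable under $P$ and $\theta$, hence under the $\Phi_i$. Lemma \ref{vanish} applies to $\cM/\cM'$. So $\cM'=\cM$ and $U=\cM N\subset U'$.

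(c) Each homogeneous component of $U$ is the kernel of a map from a finite free $B$-module to a torsion-free one. So it is a direct summand, its rank is the generic dimension, and $U/\varpi U$ embeds in $\overline U$. Let $v\in\overline U$. By Lemma \ref{local} at $\varpi=0$, the elements $\overline{D_i^*}\,v$ lie in $N/\varpi N$. Lift them to $v_i\in N$. By (\ref{dual}), $\sum D_iv_i\in U$ is a lift of $v$.
\end{proof}

\section{The Gorenstein property}

We return to $W=1$, so that $Q=Q^\cA$.

\begin{theorem}\label{gor}
For any configuration $\cA$ of non-isotropic vectors in $\C^n$ with positive integer multiplicities, the following are equivalent:
\begin{enumerate}
\item $Q^\cA$ is a (Noetherian) Gorenstein ring;
\item $\cA$ admits the Baker--Akhiezer function;
\item $\cA$ satisfies {\rm(B)};
\item $\cA$ is a real locus configuration.
\end{enumerate}
In that case $Q^\cA$ is free of rank $\prod\deg p_i$ over $\C[p_1,\dots,p_n]$ for every homogeneous system of parameters, and its Poincar\'e series satisfies $p(t^{-1})=(-1)^nt^{n-2|m|}p(t)$.
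\end{theorem}

\begin{proof}
Conditions 2, 3 and 4 are equivalent by Section 3. Under either 1 or 3, Propositions \ref{fin} and \ref{real} show that $Q$ is finitely generated and $\C[V]$ is finite over it. The two rings have the same field of fractions.

We realize the canonical module $\omega$ of $Q$ by regular differential forms \cite{KW}. It is a module of rational $n$-forms which commutes with localization and satisfies Serre's condition $S_2$. It coincides with $\Omega^n$ on the smooth locus, and for a hypersurface it is generated by the Poincar\'e residue.

For $\a\in\cA$, let $t=\a$ and let $z_1,\dots,z_{n-1}$ be orthogonal coordinates along $\Pi_\a$. The $\a$-quasi-invariant polynomials form the ring
$$
Q_\a=\C[z,t^2,t^{2m_\a+1}]=\C[z,X,Y]/(Y^2-X^{2m_\a+1}).
$$
Its canonical module is generated by $dz\wedge dX/2Y$, a constant multiple of $\a^{-2m_\a}dx$, where $dx$ is the volume form. Let $f_\a$ be the product of $\delta^2\a^{-2m_\a}$ and its reflection in $\Pi_\a$. Then $f_\a Q_\a\subset Q$, so
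$$
Q[f_\a^{-1}]=Q_\a[f_\a^{-1}],\qquad Q[\delta^{-2}]=\C[V][\delta^{-2}].
$$
As $f_\a$ does not vanish identically on $\Pi_\a$, these open sets cover $\operatorname{Spec}Q$ outside codimension two. Therefore
\begin{equation}\label{omega}
\omega=\{h\,dx:\ h\in\delta^{-2}\C[V],\ \a^{2m_\a}h\text{ is $\a$-quasi-invariant for all }\a\in\cA\}.
\end{equation}

If (B) holds, then (\ref{omega}) says that $\omega=Q\,\delta^{-2}dx$. The ring $Q$ is Cohen--Macaulay by Theorem \ref{free}(a), so it is Gorenstein. The generator of $\omega$ has degree $n-2|m|$, which gives the functional equation.

Conversely, let $Q$ be Gorenstein. The graded module $\omega$ is then free, with some generator $h\,dx$. Comparison with the local generators shows that $\delta^2h$ has no zeros or poles in codimension one on $V$, so it is constant. By (\ref{omega}), each $\a^{2m_\a}\delta^{-2}$ is $\a$-quasi-invariant. This is equivalent to (B).
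\end{proof}

\begin{cor}
The Baker--Akhiezer function of any configuration satisfies $\phi(0,0)\ne0$.
\end{cor}

\begin{proof}
We use the following facts from \cite{CV,CFV} (see also \cite{FHV}). The function $\phi$ is symmetric in $\lambda$ and $x$. It is a sum of polynomials $\phi_d$ of bidegree $(d,d)$. For every $q\in Q$ there is a differential operator $\cL_q$ in $x$ with $\cL_q\phi=q(\lambda)\phi$, and $\cL_{\lambda^2}=\cL$.

Let $I\subset Q$ be spanned by the polynomials $\phi_d(\,\cdot\,,x)$ for all $d$ and $x$. By these facts $I$ is a graded ideal, and it is stable under $\cL$. The highest term of $\phi$ shows that the common zeros of $I$ lie in $\{\delta=0\}$. Hence $\delta^j\in I\,\C[V]$ for some $j$, and $\delta^{j+2}\C[V]\subset I$. By Theorem \ref{free}(b), $I=Q$. So $\phi_0\ne0$.
\end{proof}

\section{Deformed Newton sums}\label{newton}

Let $r,s\ge1$ and $a\in\C^*$. Take orthogonal coordinates $x_1,\dots,x_r,y_1,\dots,y_s$ with $(x_i,x_i)=1$ and $(y_j,y_j)=a$. Let $W=S_r\times S_s$, with $k=a$ on the roots $x_i-x_j$ and $k=1/a$ on the roots $y_i-y_j$. Let $\cA$ consist of the forms $x_i-y_j$ with multiplicity $1$. This is the deformed root system of type $A$ from \cite{SV}.

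The ring $Q=Q_{r,s}(a)$ consists of the $W$-invariant polynomials $f$ with $(\p_{x_i}-a\p_{y_j})f=0$ on $x_i=y_j$. It contains the algebra $\Lambda_{r,s,a}$ generated by the deformed Newton sums
$$
p_j=a\sum_i x_i^j+\sum_i y_i^j .
$$
Put $\cE=\{p/q:1\le p\le s,\ 1\le q\le r\}$. If $-a\in\cE$, then $\Lambda_{r,s,a}$ is not Noetherian. Otherwise $p_1,\dots,p_{r+s}$ have no common zero except the origin \cite{SV,BCES}, so $\cA$ is non-degenerate.

\begin{theorem}\label{sums}
Let $a\neq0$ and $-a\notin\cE$.
\begin{itemize}
\item[\rm(a)] $Q_{r,s}(a)$ is free over $\C[p_1,\dots,p_{r+s}]$, with Poincar\'e series
$$
\frac1{(1-t)\cdots(1-t^r)}\sum_{i=0}^s\frac{t^{i(r+1)}}{(1-t)\cdots(1-t^i)} .
$$
\item[\rm(b)] If also $a\notin\cE$, then $\Lambda_{r,s,a}=Q_{r,s}(a)$.
\item[\rm(c)] For every positive integer $m$, the ring $\Lambda_{r,s}(m)$ is Cohen--Macaulay. It is defined as $Q_{r,s}(m)$ is, with symmetry in the $x_i$ replaced by quasi-invariance of multiplicity $m$ along $x_i=x_j$.
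\end{itemize}
\end{theorem}

\begin{proof}
The operator $\p_{x_1}-a\p_{y_1}$ kills the logarithms of $(x_1-x_j)^a(y_1-x_j)$ and $(y_1-y_j)^{1/a}(x_1-y_j)$ on $x_1=y_1$. So (B) holds. Condition (S) holds, also in the family with parameter $a$, because $\delta$ does not vanish at the fixed vector $(1,\dots,1;0,\dots,0)$. By Theorem \ref{free}(a),(c), the module $Q_{r,s}(a)$ is free and its Poincar\'e series is independent of $a$. The displayed series is that of $\Lambda_{r,s,a}$ for generic $a$ \cite[Theorem 3]{SV}. So (a) will follow from (b).

For (b) write $\Lambda=\Lambda_{r,s,a}$. Direct calculation with the operator (\ref{UQ}) gives, with $p_0=ar+s$,
$$
\cL p_j=j(j-1)(1+a)p_{j-2}-j\!\!\sum_{b+c=j-2}\!\!p_bp_c,\qquad (dp_i,dp_j)=a\,ij\,p_{i+j-2}.
$$
Thus $\Lambda$ is stable under $\cL$. By Theorem \ref{free}(b) it suffices to show that $\Lambda\supset\delta^j\C[V]^W$ for some $j$.

Consider the finite map $V/W\to\operatorname{Spec}\Lambda$. A point of $V/W$ is a pair of polynomials $X=\prod(\zeta-x_i)$, $Y=\prod(\zeta-y_i)$, and
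$$
\sum_{j\ge0}p_j\zeta^{-j-1}=aX'/X+Y'/Y .
$$
The residue at a point has the form $aq+p$ with $0\le q\le r$ and $0\le p\le s$. It determines the multiplicities $q$ and $p$ because $\pm a\notin\cE$. So the map is injective.

A tangent vector $(\dot X,\dot Y)$, where $\deg\dot X<r$ and $\deg\dot Y<s$, kills all $p_j$ only if $a\dot X/X+\dot Y/Y=0$. When $\delta\ne0$ the polynomials $X$ and $Y$ are coprime, and this forces $\dot X=\dot Y=0$. So the map is unramified where $\delta\neq0$. By Nakayama's lemma, the $\Lambda$-module $\C[V]^W/\Lambda$ is supported on the image of $\{\delta=0\}$. Its annihilator is an ideal of $\C[V]^W$, whose zeros lie in $\{\delta=0\}$ by injectivity. Hence this ideal contains a power of $\delta$.

For (c) take $a=m$ and $W=S_s$, and add the forms $x_i-x_j$ to $\cA$ with multiplicity $m$. Along the new hyperplanes (B) holds by symmetry. Condition (S) holds since $\delta$ does not vanish on $V^W$. Now apply Theorem \ref{free}(a).
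\end{proof}

\begin{cor}[Conjecture 4.8 of \cite{BCES}]
Let $a\ne0$ and $-a\notin\cE$. The algebra $\Lambda_{r,s,a}$ fails to be Cohen--Macaulay if and only if $a=p/q$ with coprime positive integers $p\le s$, $q\le r$ and $\max(p,q)\ge3$.
\end{cor}

Indeed, these values are non-Cohen--Macaulay, and $a=1,2,\frac12$ are Cohen--Macaulay, by \cite[Proposition 4.7 and Remark 4.9]{BCES}. This exhausts $\cE$, and Theorem \ref{sums} covers all other values.

\section{Poincar\'e series for $\cC_{r+1}(m,l)$}

Take orthogonal coordinates $x_1,\dots,x_r,y$ with $(x_i,x_i)=1$ and $(y,y)=\kappa=\frac{2m+1}{2l+1}$. The configuration $\cC=\cC_{r+1}(m,l)$ consists of the forms $x_i\pm x_j$, $x_i$, $y$ and $x_i\pm y$, with positive integer multiplicities $\kappa$, $m$, $l$ and $1$ respectively. It admits the Baker--Akhiezer function \cite{CFV}, so $Q^\cC$ is Gorenstein by Theorem \ref{gor}.

The irreducible representations of the Weyl group $B_r$ are labelled by bipartitions $\mu=(\mu^0,\mu^1)$ of $r$, with $((r),\emptyset)$ trivial. Let $c(\square)$ be the content of a box, that is, its column minus its row. Let $c(\mu)$ be the sum of the contents of all boxes of $\mu$. In terms of Schur functions, the graded multiplicity of $\mu$ in the polynomial ring is
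$$
F_\mu(t)=t^{|\mu^1|}s_{\mu^0}(1,t^2,t^4,\dots)\,s_{\mu^1}(1,t^2,t^4,\dots).
$$

\begin{theorem}\label{series}
The Poincar\'e series of $Q^\cC$ is
$$
\sum_{\mu,\lambda}\dim\mu\cdot t^{\,\kappa(r(r-1)-2c(\mu))+2m|\mu^1|+2l\epsilon+2r-2c(\square)}\,F_\lambda(t).
$$
Here $\mu$ runs over the bipartitions of $r$, and $\lambda$ is obtained from $\mu$ by adding a box $\square$ to $\mu^\epsilon$, $\epsilon\in\{0,1\}$.
\end{theorem}

\begin{proof}
We deform to the Coxeter case $\kappa=1$. Let $W=B_r\times B_1$ with $k=(\kappa,m,l)$, and let $\cA=\{x_i\pm y\}$. Fix $l$, and regard $\kappa$ as a parameter, with $m=\kappa(l+\frac12)-\frac12$.

Condition (B) holds for all $\kappa$. Indeed, on $x_1=y$ the operator $\p_{x_1}-\kappa\p_y$ kills the logarithms of $(x_1+y)x_1^my^l$ and of $(x_1^2-x_j^2)^\kappa(y^2-x_j^2)$. For $\kappa>0$ the polynomials $\kappa\sum x_i^{2j}+y^{2j}$, $1\le j\le r+1$, form a system of parameters, as in Section \ref{newton}.

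We check (S) for the family at a point where $k$ is integral. By \cite[Theorem 3.1]{BEG}, the Cherednik algebra is simple when the corresponding Hecke algebra is semisimple. This is the case at our point, and hence at nearby transcendental $\kappa$. The family is defined over $\mathbb Q[\kappa]$. So the ideal $H\delta^jH$ contains both an element $1-\varpi h$ and a power of $\varpi$, and therefore contains $1$.

Let $\eta=\sum_{\a\in\cA}(\delta/\a)T_\a$, a $W$-invariant element of $H$. For an $eHe$-module $Y$ put $Y^\eta=\{v\in Y:\eta v\in\delta Y\}$. For $v\in eN$ we have $T_\a v=\p_\a v$. By (B), the element $\delta^{-1}v$ is admissible if and only if $\p_\a v\in\a N_\a$ for all $\a$. Thus $(eN)^\eta=\delta\,U(N)$. By Theorem \ref{free}(c), the Poincar\'e series of $(eN(\tau))^\eta$ is the same at all our integral points, including $\kappa=1$.

At such a point let $Q_k(W)$ be the ring of quasi-invariants of the Coxeter group $W$. The algebra $eHe$ acts on it by invariant differential operators, and
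\begin{equation}\label{decomp}
Q_k(W)\cong\bigoplus_{\tau\in\operatorname{Irr}W}eN(\tau)\otimes\tau
\end{equation}
as a module over $eHe\otimes\C W$ \cite{BEG,BC1}. For general groups this formula involves a permutation of $\operatorname{Irr}W$, which is trivial in the classical types \cite{Op,FeV}. The Euler element $e\sum x_iT_ie$, with the sum over all coordinates, shows that the grading of $eN(\tau)$ in (\ref{decomp}) is shifted by the scalar $\xi_\tau$ by which $\sum_\b k_\b(1-s_\b)$ acts on $\tau$. For $\tau=\mu\otimes\operatorname{sgn}^\epsilon$ this is
$$
\xi_\tau(\kappa)=\kappa\bigl(r(r-1)-2c(\mu)\bigr)+2m|\mu^1|+2l\epsilon .
$$
The element $\eta$ acts on $Q_k(W)$ as the vector field $\sum(\delta/\a)\p_\a$. Since $\delta$ is invariant and prime to the roots, $Q_k(W)^\eta=Q^\cC$. Consequently the graded multiplicity of $\tau$ in $Q^\cC$, divided by $t^{\xi_\tau(\kappa)}$, does not depend on $\kappa$.

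For $\kappa=1$ we have $m=l$, and $Q^\cC$ is the ring of quasi-invariants of $B_{r+1}$. By (\ref{decomp}) for this group, $\lambda$ has graded multiplicity $t^{\xi_\lambda}F_\lambda(t)$, where $\xi_\lambda=r(r+1)-2c(\lambda)+2l|\lambda^1|$. The restriction of $\lambda$ to $W$ contains $\tau$ once if $\lambda$ is obtained by adding a box to $\mu^\epsilon$, and does not contain it otherwise. In the first case $\xi_\lambda-\xi_\tau(1)=2r-2c(\square)$. Summing over $\tau$ gives the formula.
\end{proof}

For $r=1$ this is the formula of \cite[Theorem 7]{FV}. For any $r$, multiply the series by $\prod_{j=1}^{r+1}(1-t^{2j})$. The trivial $\tau$ contributes
$$
1+t^{2(r+2)}+t^{2(r+3)}+\dots+t^{2(2r+1)},
$$
and all other terms have degree at least $2\min(\kappa,m,l)$. This is the stable part conjectured in \cite{FV}.

\section{Two non-free examples}

\textbf{Example 1.} \emph{The ring $Q^\cA$ of a non-degenerate locus configuration need not be Cohen--Macaulay.} So for non-real configurations the module $U$ in Theorem \ref{free} cannot be replaced by the ring.

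Take $r=3$, $s=1$, $a=-2$ in Section \ref{newton}. Since $a(a+1)=2$, the potential is that of the configuration $\cA$ of all six forms $x_i-x_j$, $x_i-y$ with multiplicity $1$. Thus $\cA$ satisfies (L) with $W=1$, and $p_1,\dots,p_4$ is a system of parameters in $Q^\cA$.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $z_i=x_i-y$. The $S_3$-anti-invariant elements of $Q^\cA$ have the form
$$
\prod_{i<j}(z_i-z_j)^3\,(f_0+e_3f_1+e_3^2f_2),
$$
where $f_0,f_1\in\C[p_1,e_1,e_2]$ and $f_2\in\C[p_1,e_1,e_2,e_3]$. The remaining condition is that $\p_{z_1}-2\sum_i\p_{z_i}$ kills this polynomial on $z_1=0$. It reads
$$
e_2^2f_1=-(5e_2\p_{e_1}+3e_1e_2\p_{e_2}+3e_1)f_0 .
$$
Reducing modulo $e_2$ and then modulo $e_2^2$, we see that this is solvable exactly when $e_2^2$ divides $f_0$. So this direct summand of $Q^\cA$ has Poincar\'e series
$$
\frac{t^9}{1-t}\left(\frac{t^4}{(1-t)(1-t^2)}+\frac{t^6}{(1-t)(1-t^2)(1-t^3)}\right)
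=\frac{t^{13}+t^{14}+2t^{15}+t^{16}-t^{19}}{(1-t)(1-t^2)(1-t^3)(1-t^4)} .
$$
The negative coefficient shows that it is not free over $\C[p_1,\dots,p_4]$.

\medskip
\noindent\textbf{Example 2.} \emph{Condition {\rm(S)} cannot be omitted from Theorem \ref{free}.} The example is a module of twisted quasi-invariants with an integer twist, of the kind considered in \cite{BEF}.

Let $W=(\mathbb Z/2)^3$ act on $\C^3$ by sign changes, with $k=(-\frac32,\frac12,\frac12)$. Let $\cA=\{x_i\pm x_j\}$ with multiplicity $1$. The potential is $B_3$-invariant, so (L) holds. Put $X_i=x_i^2$, and let $Q_1$ be the ring of $S_3$-quasi-invariants of multiplicity $1$ in $X_1,X_2,X_3$. Since $g^{-1}=X_1(x_1x_2x_3)^{-1/2}$, the module $U=U(\C[V])$ is isomorphic to the kernel of the restriction of $Q_1$ to $X_1=0$.

Put $v=X_2+X_3$ and $d=X_2-X_3$. The part of the image which is odd in $d$ is $d^3J$ for an ideal $J\subset\C[v,d^2]$. This ideal is proper because $d^3\notin Q_1$. The ring $Q_1$ contains $d^3(v-2X_1)$ and $d^3(d^2+c(v-2X_1)^2)$ for a constant $c$ \cite[Proposition 8]{FV}. Hence $J=(v,d^2)$, and the image has depth $1$. Since $Q_1$ has depth $3$, the module $U$ has depth $2$ and is not free over $\C[X]^{S_3}$.

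\end{document}
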